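\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\arraystretch}{1.3}
\allowdisplaybreaks

\begin{document}

\title{Sun's double series for $1/\pi$ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper, Wan and Zudilin used algorithms for holonomic functions to reduce
forty-five conjectures of Z.-W.~Sun to known series for $1/\pi$. We prove all of
these conjectures by reductions that need no computer, using ratios of neighboring
terms and elementary averages over a circle.
\end{abstract}

\maketitle

\section{Introduction}

Many of the formulas for $1/\pi$ on Z.-W.~Sun's list \cite{sun} assign a value to a double series
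\begin{equation}\label{Sigma}
\Sigma(a,b)=\sum_{n=0}^\infty (an+b)\,z^n\sum_{k=0}^n h(n,k)\,x^k,
\end{equation}
where $h(n,k)$ is a product of binomial coefficients. S.~Cooper, J.~G.~Wan and
W.~Zudilin \cite{cwz} studied groups of formulas in which $z$ is a rational function
of~$x$. Their main result is that Conjectures
\begin{center}
(2.1)--(2.9), (2.12)--(2.14), (2.18), (2.20)--(2.22), (3.1)--(3.10), (5.1)--(5.8), (6.3)--(6.13)
\end{center}
translate into Ramanujan-type series, and are therefore true. The model case
\cite[Theorem~2.4]{cwz} is the equivalence of (5.1)--(5.8) with eight series of level~$10$.

A typical group needs a transformation of $\Sigma(0,1)$ into a single series, and a
\emph{satellite identity} that separates the weight $n$ from the weight $k$ after
differentiation. This plan goes back to Zudilin \cite{zudilin} and Wan \cite{wan}.
In these works and in \cite{cwz}, such identities are verified by the single and multiple
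Wilf--Zeilberger algorithms and by comparing differential equations; the computations
are mostly not printed. Another approach, through products of modular forms, is due to
M.~Rogers and A.~Straub \cite{rs} and L.~Wang and Y.~Yang \cite{wy}, among others.
Along those lines M.~van Hoeij, W.-L.~Tsai and D.~Ye \cite{hty} reproved the seven
formulas of our Section~\ref{sec6}. That approach reaches further conjectures, but it
needs a two-variable factorization and evaluations at CM points.

Here we reprove the whole list, together with the `\$520 series'. In each group we show that
\begin{equation}\label{goal}
\Sigma(a,b)=R\sum_{m=0}^\infty(a\nu+b)\,c_m\,w^m,
\end{equation}
where $R$ and $w$ are explicit functions of $x$ and $\nu$ is linear in~$m$.
Up to normalization and, in Section~\ref{sec3}, a change of variable, these formulas are
those of \cite{cwz,wan}; what we offer is the proofs. A satellite identity turns out to be
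a combination of two relations between neighboring terms, with one factor cancelled.
Most of the transformations are substitutions in one classical integral (Lemma~\ref{green}).
We also justify the passage from small $x$ to Sun's values.

As in \cite{cwz}, the single series for $1/\pi$ at which the reductions end are quoted from
the literature, and so is Rogers' transformation \eqref{rogers} between two single series.
Each is stated where it is used, in the notation
$$
S(p,q;w)=\pi\sum_{m=0}^\infty(pm+q)\,c_m\,w^m.
$$
The meaning of $h$, $z$ and $c_m$ changes from section to section. Our tables list Sun's
parameters, the resulting weight $R(a\nu+b)$ in \eqref{goal}, and his conjectured value of $\pi\Sigma(a,b)$.

Throughout, $D=x\,\d/\d x$, and $\av{\,\cdot\,}$ is the mean over independent points
$t,t',t''$ of the unit circle. Put
$$
\alpha=t+\frac1t,\quad \beta=t'+\frac1{t'},\quad \gamma=t''+\frac1{t''},\qquad
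A=2+\alpha=(1+t)\Bigl(1+\frac1t\Bigr),\quad B=2+\beta.
$$
Then $A,B\in[0,4]$, and means are unchanged by $t\mapsto-t$ or $B\mapsto4-B$.
The binomial theorem, Vandermonde's sum and the beta integral give, respectively,
\begin{equation}\label{moments}
\av{A^n}=\av{\alpha^{2n}}=\binom{2n}n,\quad
\av{(\alpha+\beta)^{2n}}=\binom{2n}n^2,\quad
\av{A^i(4-A)^j}=\frac{\binom{2i}i\binom{2j}j}{\binom{i+j}i}.
\end{equation}
The inner sum in \eqref{Sigma} will often equal $\binom{2n}n\av{P^n}$ for a Laurent
polynomial~$P$. In that case
\begin{equation}\label{roots}
\Sigma(0,1)=\av{(1-4zP)^{-1/2}},\qquad \Sigma(2,1)=\av{(1-4zP)^{-3/2}}
\end{equation}
for small $x$. If $\max|4zP|<1$ at every point of a real interval containing $x=0$, then
the same holds in a complex neighborhood of the interval. So $\Sigma(a,b)$ converges
and is analytic there, and \eqref{goal} extends from small $x$ by analytic continuation.

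\section{Conjectures (5.1)--(5.8): reduction to level 10}
\label{sec2}

In this group $z=x$, and we take
$$
h(n,k)=\binom{2n}n\binom nk\binom{n+2k}{2k}\binom{2k}k=\frac{(2n)!\,(n+2k)!}{n!^2\,k!^3\,(n-k)!},
\qquad c_m=\sum_{j=0}^m\binom mj^4.
$$

\begin{Lemma}\label{franel}
We have $\sum_k h(m-k,k)=c_m$.
\end{Lemma}

\begin{proof}
Insert Vandermonde's sum $\binom{2m-2k}{m-k}=\sum_j\binom mj\binom{m-2k}{j-k}$ to obtain
$$
\sum_k h(m-k,k)=\sum_j\binom mj\sum_k\frac{(m+k)!}{k!^3(j-k)!(m-j-k)!}
=\sum_j\binom mj^2\sum_k\frac{(-j)_k(j-m)_k(m+1)_k}{k!^3}.
$$
By the Pfaff--Saalsch\"utz theorem \cite[Theorem~2.2.6]{aar}, the last inner sum is
$\frac{(m-j+1)_j(-m)_j}{j!\,(-j)_j}=\binom mj^2$.
\end{proof}

The same evaluation underlies MacMahon's formula \cite{macmahon} for $\sum_j\binom mj^3y^j$.

We now set up the device that produces satellite identities. Let $T(n,k)$ be the terms
of a double series of analytic functions that converges geometrically near $x=0$;
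terms outside the range of summation are zero. For $\ell$ polynomial in the indices and
analytic in $x$, write
$$
[\ell]=\sum_{n,k}\ell\,T(n,k),\qquad\text{and}\qquad \ell\equiv\ell'\quad\text{if}\quad[\ell]=[\ell'].
$$
Such congruences can be added, and multiplied by functions of~$x$.

\begin{Lemma}\label{cancel}
Suppose that $DT=\mu T$ and that $[\ell]$ vanishes at $x=0$. If $\mu\ell+D\ell\equiv0$, then $\ell\equiv0$.
In particular, let $T(n,k)$ be a constant multiple of $x^{n+k}$, and let $\ell_0,\ell_1$ be
independent of $x$ with $\ell_0(0,0)=0$. Then
$$
(n+k)\,\ell_0\equiv x\,(n+k+1)\,\ell_1\qquad\text{implies}\qquad \ell_0\equiv x\,\ell_1.
$$
\end{Lemma}

\begin{proof}
We have $D[\ell]=[\mu\ell+D\ell]$. For the special case take $\ell=\ell_0-x\ell_1$.
\end{proof}

\begin{Lemma}\label{sat10}
For $T=h(n,k)x^{n+k}$ we have $2n-3k\equiv 2x(n+6k+2)$.
\end{Lemma}

\begin{proof}
The factorial form of $h$ shows that
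\begin{align*}
n(n-k)\,h(n,k)&=2(2n-1)(n+2k)\,h(n-1,k),\\
k^3\,h(n,k)&=(n+2k)(n+2k-1)(n-k+1)\,h(n,k-1).
\end{align*}
Take $2n+5k$ times the first relation minus $6$ times the second. Since
$$
(2n+5k)\,n(n-k)-6k^3=(n+2k)(n+k)(2n-3k),
$$
we may remove the factor $n+2k$; for $n=k=0$ the result is just $0=0$.
Multiply by $x^{n+k}$, sum, and shift the indices on the right:
\begin{align*}
(n+k)(2n-3k)&\equiv 2x(2n+1)(2n+5k+2)-6x(n+2k+1)(n-k)\\
&=2x(n+k+1)(n+6k+2).
\end{align*}
Now apply Lemma~\ref{cancel}.
\end{proof}

Cooper's eight formulas \cite[Theorem~5.3]{cooper} give the values of $S(p,q;x)$ in the
last column below, where $pm+q$ is the linear form in parentheses.
$$
\begin{array}{|c|r|r|r|l|l||l|}\hline
\text{Conj.}&1/x&a&b&R(a\nu+b)&\pi\Sigma(a,b)&S(p,q;x)\\ \hline
(5.1)&-9&7&2&\frac35(5m+2)&9\sqrt3/5&3\sqrt3\\
(5.2)&-20&9&2&\frac85(3m+1)&4&5/2\\
(5.3)&36&95&13&15(4m+1)&18\sqrt{15}&6\sqrt{15}/5\\
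(5.4)&-64&310&49&45(4m+1)&32\sqrt{15}&32\sqrt{15}/45\\
(5.5)&196&495&53&5(60m+11)&70\sqrt7&14\sqrt7\\
(5.6)&-324&13685&1474&480(17m+3)&1944\sqrt5&81\sqrt5/20\\
(5.7)&1296&3245&268&30(65m+9)&1215/\sqrt2&81\sqrt2/4\\
(5.8)&5776&6420&443&\frac{85}9(408m+47)&1292\sqrt{95}/9&76\sqrt{95}/5\\ \hline
\end{array}
$$
The series $S(p,q;x)$ converges for $|x|<1/16$. At $x=-1/9$ it diverges, and the formula
refers to its analytic continuation along $[-1/9,0]$, which the modular parameterization
provides. See \cite[Section~4.7]{ccy} for this convention; the convergent version of the
formula that is used in \cite{cwz} is \cite[Eq.~(63)]{cooper}.

\begin{Theorem}\label{th10}
For $-1/9\le x\le1/36$ the series $\Sigma(a,b)$ converges, and \eqref{goal} holds with
$$
R=1,\qquad w=x,\qquad \nu=\frac{3(1+4x)m+4x}{5(1+2x)},
$$
the right-hand side being continued analytically when $x\le-1/16$.
Hence Conjectures \textup{(5.1)--(5.8)} are equivalent, one by one, to Cooper's eight formulas.
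\end{Theorem}

\begin{proof}
With $m=n+k$, Lemma~\ref{sat10} reads $5(1+2x)n\equiv3(1+4x)m+4x$.
Together with Lemma~\ref{franel}, this is \eqref{goal} for small~$x$.

The inner sum in \eqref{Sigma} is $\binom{2n}n\av{P^n}$, where
\begin{equation}\label{P10}
P=(1+t)\bigl(1+xB(1+1/t)^2\bigr).
\end{equation}
For $0\le x\le1/36$ we have $|4xP|\le8x(1+16x)<1$. For $-1/9\le x\le0$ put $s=-xB\in[0,4/9]$.
Then $|P|^2=A(1-sA(A-2)+s^2A^2)$ is convex in~$s$. At $s=0$ it is at most~$4$.
At $s=4/9$, with $y=2A/9\in[0,1]$, it equals
$$
\tfrac92\bigl(y(1-y)+5y^2(1-y)\bigr)\le\tfrac92\bigl(\tfrac14+\tfrac{20}{27}\bigr)<\tfrac92.
$$
Thus $|4xP|^2<8/9$, and \eqref{goal} holds on the whole interval. By the table, each
conjecture is a nonzero multiple of the corresponding formula of Cooper.
\end{proof}

\section{Conjectures (3.1)--(3.10): reduction to level 6}
\label{sec3}

Now $z=x$ and
$$
h(n,k)=\binom{n+k}{2k}\binom{2k}k^2\binom{2n-2k}{n-k},\qquad
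c_m=\binom{2m}m\sum_{j=0}^m\binom mj^2\binom{2j}j.
$$
By \eqref{moments}, $c_m=\av{(\alpha+\beta+\gamma)^{2m}}$; this is the familiar count of
closed walks on the cubic lattice. The level~$6$ series tabulated by H.~H.~Chan and
Cooper \cite{cc} (see also \cite{ctyz}) include
\begin{equation}\label{known6}
\begin{gathered}
S(16,3;10^{-2})=\tfrac{25\sqrt3}3,\qquad S(80,13;18^{-2})=27\sqrt3,\qquad
S(7,1;30^{-2})=\tfrac{75\sqrt2}{32},\\
S(65,7;102^{-2})=\tfrac{289\sqrt6}{32},\qquad S(9520,899;198^{-2})=\tfrac{3267\sqrt3}2.
\end{gathered}
\end{equation}
In this group the satellite identity is just the symmetry of the lattice.

\begin{Theorem}\label{th24}
For $-1/8\le x\le1/12$, formula \eqref{goal} holds with
$$
R=\frac1{1-2x},\qquad w=\frac{x^2}{(1-2x)^2},\qquad \nu=\frac{4(1+x)m+6x}{3(1-2x)}.
$$
\end{Theorem}

\begin{proof}
Let $j=n-k$ and $\Lambda=1-x(\alpha+\beta)-x(2+\gamma)$. By \eqref{moments}, the term
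$T=h(n,k)x^{n+k}$ is the mean of $\binom{2k+j}j(x(\alpha+\beta))^{2k}(x(2+\gamma))^j$.
Odd powers of $\alpha+\beta$ have mean zero, so
$$
[1]=\av{\Lambda^{-1}},\quad [2k+j+1]=\av{\Lambda^{-2}},\quad
[2k]=\av{x(\alpha+\beta)\Lambda^{-2}},\quad [j]=\av{x(2+\gamma)\Lambda^{-2}}.
$$
As $\Lambda$ is symmetric in $\alpha,\beta,\gamma$, we get $[j-k]=2x\av{\Lambda^{-2}}$. Therefore
$$
[3n+2]=2[2k+j+1]+[j-k]=2(1+x)\av{\Lambda^{-2}}.
$$
On the other hand, expansion in powers of $\alpha+\beta+\gamma$ gives
$\av{\Lambda^{-1}}=R\sum c_mw^m$ and $\av{\Lambda^{-2}}=R^2\sum(2m+1)c_mw^m$.
This proves \eqref{goal} for small~$x$.

On the stated interval $0\le w\le1/100$, while $c_m\le36^m$. Also
$\sum_kT=\av{Y^n}$, where $Y=x(1+t)(2+\gamma+xB+xB/t)$. This mean is a constant term,
so we may take it over $|t|=1/2$. There $|Y|\le\frac18\cdot\frac32\cdot5<1$, which
justifies the continuation.
\end{proof}

Hence Conjectures (3.1)--(3.10) are multiples of the formulas \eqref{known6}:
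$$
\begin{array}{|c|r|r|r|l|l|}\hline
\text{Conj.}&1/x&a&b&R(a\nu+b)&\pi\Sigma(a,b)\\ \hline
(3.1)&-8&8&3&\frac{28}{75}(16m+3)&28\sqrt3/9\\
(3.2)&12&8&1&\frac{26}{25}(16m+3)&26\sqrt3/3\\
(3.3)&-16&24&7&\frac8{27}(80m+13)&8\sqrt3\\
(3.4)&20&360&51&\frac{70}9(80m+13)&210\sqrt3\\
(3.5)&-28&21&5&\frac{84}{25}(7m+1)&63\sqrt2/8\\
(3.6)&32&7&1&\frac{352}{225}(7m+1)&11\sqrt2/3\\
(3.7)&-100&195&31&\frac{1100}{289}(65m+7)&275\sqrt6/8\\
(3.8)&104&39&5&\frac{728}{867}(65m+7)&91\sqrt6/12\\
(3.9)&-196&2856&383&\frac{1274}{3267}(9520m+899)&637\sqrt3\\
(3.10)&200&14280&1681&\frac{6700}{3267}(9520m+899)&3350\sqrt3\\ \hline
\end{array}
$$

\begin{Remark}
These conjectures are treated in \cite{cwz} by modular forms of level~$24$. The
parameterization \cite[Theorem~3.1]{cwz} is the case $a=0$ of Theorem~\ref{th24},
combined with the level~$6$ parameterization of $\sum c_mw^m$ in \cite[Theorem~3.1]{ctyz}.
\end{Remark}

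\section{Conjectures (2.4)--(2.9): reduction to level 4}
\label{sec4}

The next lemma is the classical evaluation of the Green function of a rectangular lattice
as an elliptic integral; see \cite{guttmann} for background on lattice Green functions.

\begin{Lemma}\label{green}
For small $u$ and $v$,
$$
\av{(1-4(u+v)+4uvB)^{-1/2}}=\sum_{i,j\ge0}\binom{i+j}i\binom{2i}i\binom{2j}ju^iv^j.
$$
\end{Lemma}

\begin{proof}
We may assume that $u$ and $v$ are real. The right-hand side is the mean over $\phi$ and $\theta$ of
$$
\frac1{1-u(2+2\cos\phi)-v(2-2\cos(\phi+\theta))}.
$$
As a function of $\phi$, $u\cos\phi-v\cos(\phi+\theta)$ is a sinusoid whose amplitude $r$
satisfies $r^2=(u+v)^2-uv(2+2\cos\theta)$. The mean over $\phi$ is therefore
$((1-2u-2v)^2-4r^2)^{-1/2}$. This is the function on the left, with $B=2+2\cos\theta$.
\end{proof}

We shall substitute functions of $t$ for $u$ and $v$, and then average over $t$ as well.
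For the present group let
$$
h(n,k)=\binom{2n}n\binom nk\binom{2k}k\binom{2n-2k}{n-k},\qquad c_m=\binom{2m}m^3.
$$
Ramanujan's formulas \cite[Eqs.~(28), (29)]{ramanujan} are $S(6,1;16^{-2})=4$ and $S(42,5;64^{-2})=16$.

\begin{Theorem}
Suppose that either
\begin{itemize}
\item[(i)] $z=x/(1+4x)^2$, $R=1+4x$ and $-1/64\le x\le1/16$, or
\item[(ii)] $z=-x/(1-8x)$, $R=\sqrt{1-8x}$ and $-1/16\le x\le1/64$.
\end{itemize}
Then \eqref{goal} holds with $w=x^2$ and $2\nu+1=R^2(3m+1)/(1-16x^2)$.
\end{Theorem}

\begin{proof}
Here $P=A+xB$. On both intervals $|z|\le1/24$, so $|4zP|\le17/24$, and it suffices to
treat small~$x$. In the two cases $R^2(1-4zP)$ equals
$$
1-4x\alpha+4x^2(4-B)\qquad\text{and}\qquad 1+4x\alpha+4x^2B.
$$
Inside a mean, either may be replaced by $Q=1-4x\alpha+4x^2B$. By \eqref{roots} we must show that
$$
\av{Q^{-1/2}}=\sum c_mx^{2m},\qquad (1-16x^2)\av{Q^{-3/2}}=\sum(3m+1)c_mx^{2m}.
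$$
The first formula is Lemma~\ref{green} with $u=xt$ and $v=x/t$. For the second, the binomial
expansion gives $\av{Q^{-1/2}}=[1]$ and $\av{Q^{-3/2}}=[2n+1]$, where
$$
T(j,k)=(-1)^k\frac{(2n)!\,(2k)!}{n!\,j!^2\,k!^3}\,x^{2m},\qquad n=2j+k,\quad m=j+k.
$$
The ratios $T(j+1,k)/T(j,k)$ and $T(j,k+1)/T(j,k)$ yield
$$
j^2\equiv4x^2(2n+1)(2n+3),\qquad k^2\equiv-4x^2(2n+1)(2k+1).
$$
Their difference is $m(j-k)\equiv16x^2(m+1)(2n+1)$. Lemma~\ref{cancel}, in the variable
$x^2$, gives $j-k\equiv16x^2(2n+1)$. Finally, $j-k=(2n+1)-(3m+1)$.
\end{proof}

The first three conjectures below come from case (i), and the others from case (ii).
$$
\begin{array}{|c|r|r|r|l|l|}\hline
\text{Conj.}&1/x&a&b&R(a\nu+b)&\pi\Sigma(a,b)\\ \hline
(2.4)&16&12&1&\frac{25}4(6m+1)&25\\
(2.7)&-64&476&103&\frac{225}{16}(42m+5)&225\\
(2.8)&64&140&19&\frac{289}{48}(42m+5)&289/3\\ \hline
(2.5)&-16&10&1&2\sqrt6\,(6m+1)&8\sqrt6\\
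(2.6)&64&170&37&\frac43\sqrt{14}\,(42m+5)&64\sqrt{14}/3\\
(2.9)&-64&1190&163&36\sqrt2\,(42m+5)&576\sqrt2\\ \hline
\end{array}
$$

\section{Conjectures (2.1)--(2.3): Domb numbers and level 3}
\label{sec5}

In this section and the next, $c_m=\binom{3m}m\binom{2m}m^2$. We use the formulas
\begin{equation}\label{known3}
S(6,1;\tfrac1{216})=3\sqrt3,\qquad S(15,2;\tfrac1{1458})=\tfrac{27}4,\qquad
S(33,4;\tfrac1{3375})=\tfrac{15\sqrt3}2
\end{equation}
of the Borweins \cite[p.~190]{agm} and Ramanujan \cite[Eqs.~(31), (32)]{ramanujan}, and Rogers'
transformation \cite[Theorem~3.1]{rogers} of the generating function of the Domb numbers: for small $x$,
\begin{equation}\label{rogers}
F(x):=\sum_{i,j\ge0}\binom{i+j}i^2\binom{2i}i\binom{2j}jx^{i+j}
=\frac1{1-4x}\sum_{m=0}^\infty c_m\biggl(\frac{x^2}{(1-4x)^3}\biggr)^m.
\end{equation}

\begin{Lemma}\label{domb}
Let $Q_1(x)=1-4xA(1-xB)$ and $Q_2(x)=1-4x(2+t)-4x^2B(1+1/t)^2$, and put
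$e(n,k)=(-1)^k\binom{2n}n^2\binom nk\binom{2k}k$. For small $x$,
$$
F(x)=\av{Q_1^{-1/2}}=\sum_{n,k}e(n,k)x^{n+k}=\av{Q_2^{-1/2}}.
$$
\end{Lemma}

\begin{proof}
The first equality is Lemma~\ref{green} with $u=x(1+t)$ and $v=x(1+1/t)$, for which
$\av{u^iv^j}=\binom{i+j}ix^{i+j}$. The second is the binomial expansion. The third is
Lemma~\ref{green} with $u=xA$ and $v=-x/t$, because then
$\av{u^nv^k}=(-1)^k\binom{2n}{n+k}x^{n+k}$ and $\binom{n+k}n\binom{2n}{n+k}=\binom{2n}n\binom nk$.
\end{proof}

The resulting alternating sum for the Domb numbers was obtained by Sun
\cite[Remark to Conjecture~3]{sun} with Zeilberger's algorithm. For Conjectures (2.1)--(2.3) we have
$$
z=\frac x{1-4x},\qquad h(n,k)=\binom{2n}n\binom nk^2\binom{n+k}k=\frac{(2n)!\,(n+k)!}{n!\,k!^3\,(n-k)!^2}.
$$

\begin{Theorem}
For $-1/8\le x\le1/64$, formula \eqref{goal} holds with
$$
R=\frac1{\sqrt{1-4x}},\qquad w=\frac{x^2}{(1-4x)^3},\qquad
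\nu=\frac{4(1-x)(1+2x)m+6x(1-2x)}{3(1-4x+8x^2)}.
$$
\end{Theorem}

\begin{proof}
Here $P=1+t+xB(1+1/t)^2$ and $(1-4x)(1-4zP)=Q_2$. Let $T=(1-4x)^{-1/2}h(n,k)z^nx^k$.
Then $[1]=F(x)$ by Lemma~\ref{domb}, and $DT=\mu T$ with $\mu=k+(n+2x)/(1-4x)$. We have
\begin{align*}
(n-k)^2h(n,k)&=2(2n-1)(n+k)\,h(n-1,k),\\
k^3h(n,k)&=(n+k)(n-k+1)^2\,h(n,k-1).
\end{align*}
Since $4k^3-k(n-k)^2=(n+k)k(3k-n)$, the factor $n+k$ can be removed from $4$ times the
second relation minus $k$ times the first. The first relation and this combination give
\begin{align*}
r_1&:=(n-k)^2-2z(2n+1)(n+k+1)\equiv0,\\
r_2&:=k(3k-n)-4x(n-k)^2+2zk(2n+1)\equiv0.
\end{align*}
Comparing coefficients of these quadratics in $n$ and $k$, we find
$$
(1-2x)r_1-r_2=\mu\ell+D\ell,\qquad\text{where}\quad \ell=(1-6x)n-2(1-x)k-2x.
$$
So $\ell\equiv0$ by Lemma~\ref{cancel}. Differentiation of \eqref{rogers} gives
\begin{equation}\label{DF}
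(1-4x)DF=\frac1{1-4x}\sum\bigl(2(1+2x)m+4x\bigr)c_mw^m.
\end{equation}
The left-hand side is $[n+2x+(1-4x)k]$. Eliminating $[k]$ by $\ell\equiv0$ proves
\eqref{goal} for small~$x$.

On the stated interval $0\le w\le1/216$ and $|z|\le1/12$. As $c_m\le108^m$, it remains
to show that $|P|<3$. This is clear for $x\ge0$. For $x<0$, $|P|$ is convex in
$s=-xB\in[0,1/2]$. It is at most $2$ at $s=0$, and
$|P|^2=\frac14A(4-A)(1+2A)<9$ at $s=1/2$.
\end{proof}

This turns the three conjectures into the three formulas \eqref{known3}:
$$
\begin{array}{|c|r|r|r|l|l|}\hline
\text{Conj.}&1/x&a&b&R(a\nu+b)&\pi\Sigma(a,b)\\ \hline
(2.1)&-8&13&4&\frac12\sqrt6\,(6m+1)&9\sqrt2/2\\
(2.2)&-32&290&61&\frac{44}3\sqrt2\,(15m+2)&99\sqrt2\\
(2.3)&64&962&137&\frac{56}5\sqrt{15}\,(33m+4)&252\sqrt5\\ \hline
\end{array}
$$

\section{Conjectures (2.12)--(2.14), (2.18), (2.20)--(2.22): level 3 again}
\label{sec6}

These conjectures have $h(n,k)=\binom{2n}n\binom{2k}k^2\binom{2n-2k}{n-k}$.
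They involve two choices of $z$, and both lead to the polynomial $Q_1$ of Lemma~\ref{domb}.

\begin{Lemma}\label{sat6}
For small $x$,
$$
\av{Q_1^{-3/2}}=\frac1{1-4x}\sum_{m=0}^\infty\frac{8(1+2x)m+3}{3(1-8x)}\,
c_m\biggl(\frac{x^2}{(1-4x)^3}\biggr)^m.
$$
\end{Lemma}

\begin{proof}
With $T=e(n,k)x^{n+k}$, the left-hand side is $[2n+1]$. The two term ratios give
$$
n(n-k)\equiv4x(2n+1)^2,\qquad k^2\equiv-2x(2k+1)(n-k).
$$
The first congruence minus twice the second is
$$
(n+k)(n-2k)\equiv4x(n+k+1)(4n-2k+1).
$$
By Lemma~\ref{cancel}, $n-2k\equiv4x(4n-2k+1)$. Equivalently,
$3(1-8x)[2n+1]=4(1-4x)DF+(3-16x)F$. Now use \eqref{rogers} and \eqref{DF}.
\end{proof}

\begin{Theorem}\label{th6}
Formula \eqref{goal} holds in the following two cases.
\begin{itemize}
\item[(i)] $z=-x/(1-16x)$ and $-1/8\le x\le1/64$, with
$$
R=\frac{\sqrt{1-16x}}{1-4x},\qquad w=\frac{x^2}{(1-4x)^3},\qquad
2\nu+1=\frac{1-16x}{1-8x}\Bigl(\frac{8(1+2x)}3\,m+1\Bigr).
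$$
\item[(ii)] $z=x/(1+4x)^2$ and $-1/60\le x<1/6$, with
$$
R=1+4x,\qquad w=x^2(1-4x),\qquad
2\nu+1=\frac{1+4x}{1-4x}\Bigl(\frac{8(1-6x)}{3(1-4x)}\,m+1\Bigr).
$$
\end{itemize}
\end{Theorem}

\begin{proof}
By \eqref{moments} we may take $P=4-A+xAB$. In case (i), $(1-16x)(1-4zP)=Q_1(x)$.
In case (ii), after $B\mapsto4-B$,
$$
(1+4x)^2(1-4zP)=(1-4x)^2+4x(1-4x)A+4x^2AB=(1-4x)^2\,Q_1\Bigl(\frac{-x}{1-4x}\Bigr).
$$
For small $x$, both cases now follow from \eqref{roots}, \eqref{rogers} and Lemmas~\ref{domb}
and~\ref{sat6}. On the stated intervals $0\le w<1/108$. There, and also at $x=1/6$ in case (ii),
we have $|P|\le4$ and $|z|\le3/50$, so $|4zP|<1$.
\end{proof}

Each case gives three multiples of the formulas \eqref{known3}:
$$
\begin{array}{|c|r|r|r|l|l|}\hline
\text{Conj.}&1/x&a&b&R(a\nu+b)&\pi\Sigma(a,b)\\ \hline
(2.13)&-8&1&0&\frac16\sqrt3\,(6m+1)&3/2\\
(2.18)&-32&10&1&\frac49\sqrt6\,(15m+2)&3\sqrt6\\
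(2.22)&64&14&3&\frac4{15}\sqrt3\,(33m+4)&6\\ \hline
(2.14)&12&6&-1&\frac83(6m+1)&8\sqrt3\\
(2.20)&36&12&1&\frac{25}{18}(15m+2)&75/8\\
(2.21)&-60&24&5&\frac{49}{60}(33m+4)&49\sqrt3/8\\ \hline
\end{array}
$$

Conjecture (2.12) says that $\Sigma(1,-2)=50/(3\pi)$ at the endpoint $x=1/6$ of case (ii).
We pass to the limit, as is done in \cite{cwz} following \cite{gz}. The proof above shows that
$\Sigma(1,-2)$ is continuous at $1/6$, and to the left of this point
$$
\Sigma(1,-2)=(1+4x)(1-6x)\sum_{m=0}^\infty\Bigl(\frac{4(1+4x)}{3(1-4x)^2}\,m-\frac2{1-4x}\Bigr)c_mw^m.
$$
By Stirling's formula, $c_m\sim\frac{\sqrt3}2(\pi m)^{-3/2}108^m$. Hence $\sum c_mw^m$ stays
bounded and $\sum mc_mw^m\sim\frac{\sqrt3}{2\pi}(1-108w)^{-1/2}$. Since
$1-108w=(1-6x)^2(1+12x)$, the limit is $\frac53\cdot20\cdot\frac1{2\pi}=\frac{50}{3\pi}$.

\section{Conjectures (6.3)--(6.13)}
\label{sec7}

Both parts of this group involve the function
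$$
K(y)=\sum_{k=0}^\infty\binom{2k}k^2y^k=\av{(1-4yB)^{-1/2}},
$$
which is analytic off the ray $[1/16,\infty)$.

\subsection{Conjectures (6.3)--(6.7): a binomial transform}
Here $z=x/(1-x)^2$, and we take
$$
h(n,k)=\binom{2n}n\binom{2k}k^2\binom k{n-k},\qquad
c_m=\binom{2m}m\sum_{k=0}^m\binom{m+k}{2k}\binom{2k}k^2x^k.
$$
By Clausen's identity (see \cite{zudilin}), the last sum is the square of the $m$th Legendre
polynomial at $\sqrt{1+4x}$. Zudilin \cite{zudilin} proved Sun's formulas (VII5), (VII1), (VII3),
(VII4) and (VII6). In that order, they give the values of $S(p,q;w)$ at $w=x/(1+x)^2$ in the
last column below.
{\small
$$
\begin{array}{|c|r|r|r|l|l||l|}\hline
\text{Conj.}&1/x&a&b&R(a\nu+b)&\pi\Sigma(a,b)&S(p,q;w)\\ \hline
(6.3)&-7&14&3&\frac{16}{27}(56m+19)&16\sqrt7/3&9\sqrt7\\
(6.4)&14&255&56&\frac{169}{225}(221m+28)&2028/7&2700/7\\
(6.5)&21&308&59&\frac{50}{121}(560m+71)&250\sqrt7/3&605\sqrt7/3\\
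(6.6)&45&1932&295&\frac{242}{529}(3696m+445)&363\sqrt7&1587\sqrt7/2\\
(6.7)&-175&890358&97579&\frac{15488}{7569}(450296m+53323)&116160\sqrt7&113535\sqrt7/2\\ \hline
\end{array}
$$
}%
The equivalence of the two lists needs no satellite identity. It is a binomial transform,
of the kind that Sun uses in \cite{sun}.

\begin{Theorem}
For $-1/7\le x\le1/14$, formula \eqref{goal} holds with
$$
R=\frac{1-x}{1+x},\qquad w=\frac x{(1+x)^2},\qquad 2\nu+1=R^2(2m+1).
$$
\end{Theorem}

\begin{proof}
Fix $x$, and for the moment let $w$ be a small free variable and $z=w/(1-4w)$. From
$$
\binom{2n}n\frac{w^n}{(1-4w)^{n+1/2}}=\sum_m\binom{2m}m\binom mnw^m
\qquad\text{and}\qquad\sum_n\binom mn\binom k{n-k}=\binom{m+k}{2k}
$$
we get $\Sigma(0,1)=(1-4w)^{1/2}\sum c_mw^m$. Apply
$2z\,\d/\d z+1=2w(1-4w)\,\d/\d w+1$ to obtain $\Sigma(2,1)=(1-4w)^{3/2}\sum(2m+1)c_mw^m$.
Now move $w$ along the real axis to $x/(1+x)^2$. Then $1-4w$ becomes $R^2$, and $z$ moves
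monotonically to $x/(1-x)^2$, so $|z|\le7/64$ throughout.

We stay inside the discs of convergence of both sides. By Laplace's integral for Legendre
polynomials, $c_m\le4^m$ for $x\le0$, where $|w|\le7/36$, and $c_m\le12^m$ for $x\ge0$, where
$w\le14/225$. The inner sum in \eqref{Sigma} is $\binom{2n}n$ times the coefficient of $y^n$ in
$K(xy(1+y))$. This function is analytic for $|y|<1/2$: if $x\ge0$ then $|xy(1+y)|<1/16$, and if
$x<0$ then $xy(1+y)\ge1/16$ forces $(y+\frac12)^2\le0$. So $\Sigma(a,b)$ converges for $|z|<1/8$.
\end{proof}

\subsection{Conjectures (6.8)--(6.13): reduction to level 2}
Now let
$$
z=\frac{-1}{2(1+16x)},\qquad h(n,k)=4^k\binom{2n}n\binom{2k}k^2\binom k{n-k},\qquad
c_m=\binom{4m}{2m}\binom{2m}m^2.
$$
Ramanujan's formulas \cite[Eqs.~(42)--(44)]{ramanujan} are
$$
S(40,3;784^{-2})=\tfrac{49\sqrt3}9,\quad S(280,19;1584^{-2})=18\sqrt{11},\quad
S(26390,1103;396^{-4})=\tfrac{9801\sqrt2}4.
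$$
We need one more classical form of the complete elliptic integral.

\begin{Lemma}\label{ell}
If $u,v$ are small and $1-16y=(1-u)(1-v)$, then
$$
K(y)=\bigl\langle(1-uB/4)^{-1/2}\,(1-v(4-B)/4)^{-1/2}\bigr\rangle.
$$
\end{Lemma}

\begin{proof}
For real $u,v$, put $B=4\sin^2\phi$ and $\tau=\sqrt{1-u}\,\tan\phi$. The mean becomes
$$
\frac2\pi\int_0^\infty\frac{\d\tau}{\sqrt{(1+\tau^2)(1-16y+\tau^2)}},
$$
so it depends on $y$ alone. For $v=0$ it is $K(y)$.
\end{proof}

\begin{Theorem}
For $|x|\le1/784$, formula \eqref{goal} holds with
$$
R=\sqrt{1+16x},\qquad w=x^2,\qquad \nu=\frac{4(1+16x)m+32x}{1-48x}.
$$
\end{Theorem}

\begin{proof}
Let $T=h(n,k)z^nx^k$. Then $\sum_n|T|\le\bigl(256|xz|(1+4|z|)\bigr)^k\le(0.51)^k$ on the stated
disc, so it suffices to treat small~$x$. Put $\eta=1+2z=-32xz=16x/(1+16x)$. Summing over $n$
first gives $[1]=\av{K(y)}$, where $y=4xzA(1+zA)$. Moreover
$$
1-16y=1-\eta\alpha A+\eta^2A^2=(1-u)(1-v),\qquad u=\eta(1+t)^2,\quad v=\eta(1+1/t)^2.
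$$
For $i+j=N$, \eqref{moments} gives
$$
\av{u^iv^j}\,\av{B^i(4-B)^j}=\eta^N\binom{2N}{2i}\frac{\binom{2i}i\binom{2j}j}{\binom Ni}
=\eta^N\binom{2N}N\binom Ni.
$$
Expanding the two factors in Lemma~\ref{ell}, we therefore obtain
\begin{align*}
[1]&=\sum_{N=0}^\infty\binom{2N}N\Bigl(\frac\eta{16}\Bigr)^N\sum_{i+j=N}\binom Ni\binom{2i}i\binom{2j}j
=\av{(1-\eta(A+B)/4)^{-1/2}}\\
&=R\,\av{(1-4x(\alpha+\beta))^{-1/2}}=R\sum c_mx^{2m}.
\end{align*}
For the satellite identity we use
\begin{align*}
n(n-k)\,h(n,k)&=2(2n-1)(2k-n+1)\,h(n-1,k),\\
k(2k-n)\,h(n,k)&=16(2k-1)\bigl\{(n-k+1)h(n,k-1)+(4n-2)h(n-1,k-1)\bigr\}.
\end{align*}
To check the second relation for $k\ge1$, let $H=4^{k-1}\binom{2n}n\binom{2k-2}{k-1}^2\binom{k-1}{n-k}$.
The terms in braces are $(2k-n-1)H$ and $nH$, and the left-hand side is $16(2k-1)^2H$. Summation gives
\begin{align*}
r_1&:=n(n-k)-2z(2n+1)(2k-n)\equiv0,\\
r_2&:=k(2k-n)-16x(2k+1)\bigl(n-k+(4n+2)z\bigr)\equiv0.
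\end{align*}
Since $Dz=-\eta z$, we have $\mu=k-\eta n$, and comparison of coefficients shows that
$$
-\eta r_1-2zr_2=\mu\ell+D\ell,\qquad\text{where}\quad \ell=(1+4z)n+2k+1+2z.
$$
At $x=0$ only the term $n=k=0$ survives, and there $\ell=0$. Hence $\ell\equiv0$ by
Lemma~\ref{cancel}. Use this to eliminate $[k]$ from
$[k-\eta n]=D[1]=R\sum(2m+\eta/2)c_mx^{2m}$. The result is
$(1-4\eta)[n]=R\sum(4m+2\eta)c_mx^{2m}$, as required.
\end{proof}

Each of Ramanujan's three formulas now accounts for two conjectures:
$$
\begin{array}{|c|r|r|r|l|l|}\hline
\text{Conj.}&1/x&a&b&R(a\nu+b)&\pi\Sigma(a,b)\\ \hline
(6.8)&-784&130&41&\frac{48}7\sqrt3\,(40m+3)&112\\
(6.9)&784&46&13&\frac{25}7\sqrt2\,(40m+3)&175\sqrt6/9\\
(6.10)&-1584&510&143&\frac{49}{33}\sqrt{22}\,(280m+19)&294\sqrt2\\
(6.11)&1584&42&11&\frac{25}{132}\sqrt{11}\,(280m+19)&75/2\\
(6.12)&-396^2&1848054&309217&\frac{19600}{99}\sqrt2\,(26390m+1103)&970200\\
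(6.13)&396^2&171465&28643&\frac{338}{99}\sqrt{58}\,(26390m+1103)&16731\sqrt{29}\\ \hline
\end{array}
$$

\section{A further application: the \$520 family}
\label{sec8}

Sun's prize conjecture (3.24) was settled in \cite{rs}. Its equivalent form (3.24$'$) and six
companions were reduced in \cite{cwz} to the level~$10$ series. They have
$$
z=\frac x{(1+2x)^2},\qquad h(n,k)=\binom{2n}n\binom nk^2\binom{2n-2k}{n-k},
$$
and we again take $c_m=\sum_j\binom mj^4$.

\begin{Theorem}
For $-1/20\le x\le1/36$, formula \eqref{goal} holds with
$$
R=1+2x,\qquad w=x,\qquad 2\nu+1=\frac{(1+2x)\bigl(8(1-x)m+5-6x\bigr)}{5(1-4x)}.
$$
\end{Theorem}

\begin{proof}
Let $\xi=(\sqrt x\,(\alpha+\beta)-x\gamma)/R$. By \eqref{moments},
$\Sigma(a,b)=\sum(an+b)\av{\xi^{2n}}$. Since $R(1-\xi)=1-\sqrt x\,(\alpha+\beta)+x(2+\gamma)$,
expanding as in Section~\ref{sec3} gives $\Sigma(0,1)=R\,[1]$ and $\Sigma(2,1)=R^2[N+1]$, where
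$$
T(k,j)=(-1)^j\frac{N!\,(2k)!\,(2j)!}{k!^4\,j!^3}\,x^m,\qquad N=2k+j,\quad m=k+j.
$$
Take $u=xA$ and $v=-x(1+1/t)$ in Lemma~\ref{green}. As $\av{u^kv^j}=(-1)^j\binom Nkx^m$, the
right-hand side becomes $[1]$. The left-hand side becomes $\av{(1-4xP)^{-1/2}}$ with $P$ as in
\eqref{P10}. So $[1]=\sum c_mx^m$ by Lemma~\ref{franel}. Next,
$$
k^3T(k,j)=2x(2k-1)N(N-1)\,T(k-1,j),\qquad j^2T(k,j)=-2x(2j-1)N\,T(k,j-1),
$$
and $4k^3-(7k+3j)j^2=Nm(2k-3j)$. Removing the factor $N$ and summing, we get
$$
m(2k-3j)\equiv8x(2k+1)(N+1)+2x(2j+1)(7k+3j+3)=2x(m+1)(16k+6j+7).
$$
Thus $2k-3j\equiv2x(16k+6j+7)$, that is, $5(1-4x)(N+1)\equiv8(1-x)m+5-6x$.
This proves \eqref{goal} for small $x$, and hence for $-1/20<x\le1/36$, where $\max|\xi|<1$.

For $-1/20\le x\le0$ we have $|\xi|\le1$ and $|\operatorname{Re}\xi|\le1/9$, so
$$
\sum_{n<M}(an+b)\av{\xi^{2n}}
=\Bigl\langle\frac{a\xi^2}{(1-\xi^2)^2}+\frac b{1-\xi^2}\Bigr\rangle+O\bigl(M\av{|\xi|^{2M}}\bigr),
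$$
and the main term is continuous in~$x$. At $x=-1/20$ the function
$|\xi|^2=(20(\alpha+\beta)^2+\gamma^2)/324$ equals $1$ only at four nondegenerate maxima on the
three-dimensional torus. The error is therefore $O(M^{-1/2})$, which settles the endpoint.
\end{proof}

The seven convergent series of Cooper in Section~\ref{sec2} now give the following values.
{\small
$$
\begin{array}{|c|r|r|r|l|l|}\hline
\text{Conj.}&1/x&a&b&R(a\nu+b)&\pi\Sigma(a,b)\\ \hline
(3.28)&-20&16&5&\frac{378}{125}(3m+1)&189/25\\
(3.11')&36&720&113&\frac{12635}{72}(4m+1)&2527\sqrt{15}/12\\
(3.24')&-64&5440&1201&\frac{62465}{64}(4m+1)&12493\sqrt{15}/18\\
(3.13')&196&3920&541&\frac{42471}{784}(60m+11)&42471\sqrt7/56\\
(3.25')&-324&1505520&220333&\frac{16848650}{243}(17m+3)&1684865\sqrt5/6\\
(3.15')&1296&18139680&1983409&\frac{109091059}{486}(65m+9)&109091059\sqrt2/24\\
(3.17')&5776&944607040&86734691&\frac{5355555975}{2888}(408m+47)&1071111195\sqrt{95}/38\\ \hline
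\end{array}
$$
}

\section{Summary and remarks}
\label{sec9}

Sections \ref{sec2}--\ref{sec7} prove all forty-five conjectures listed in the introduction.
No recurrence for a binomial sum had to be found. Six satellite identities came from
Lemma~\ref{cancel}, each by an identity between polynomials that are quadratic in the
summation indices, and the seventh came from a symmetry. The transformations in Sections
\ref{sec4}, \ref{sec5}, \ref{sec6} and~\ref{sec8} are Lemma~\ref{green} with $(u/x,v/x)$ equal to
$$
(t,\ 1/t),\qquad(1+t,\ 1+1/t),\qquad(A,\ -1/t),\qquad(A,\ -1-1/t).
$$
In Sections \ref{sec4} and~\ref{sec6}, two choices of $z$ that need separate identities in
\cite{cwz} produce the same mean.

The relations between $z$ and $x$ were taken from \cite{cwz,wan,zudilin}, and our method does not
predict them. Nor have we treated the side results of \cite{cwz} on recurrences and companion
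series, or the conjectures (3.12$'$), (3.14$'$), (3.18$'$) and (3.29), for which that paper
indicates an approach in its closing remarks.

\begin{thebibliography}{99}

\bibitem{aar}
G.~E.~Andrews, R.~Askey and R.~Roy, \emph{Special functions}, Cambridge University Press, 1999.

\bibitem{agm}
J.~M.~Borwein and P.~B.~Borwein, \emph{Pi and the AGM}, Wiley, New York, 1987.

\bibitem{ccy}
J.~M.~Campbell, S.~Cooper and D.~Ye,
\emph{Quadratic irrational analogues of Ramanujan's series for $1/\pi$}, arXiv:2602.09352 (2026).

\bibitem{cc}
H.~H.~Chan and S.~Cooper, \emph{Rational analogues of Ramanujan's series for $1/\pi$},
Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 361--383.

\bibitem{ctyz}
H.~H.~Chan, Y.~Tanigawa, Y.~Yang and W.~Zudilin,
\emph{New analogues of Clausen's identities arising from the theory of modular forms},
Adv. Math. \textbf{228} (2011), 1294--1314.

\bibitem{cooper}
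S.~Cooper, \emph{Level $10$ analogues of Ramanujan's series for $1/\pi$},
J. Ramanujan Math. Soc. \textbf{27} (2012), 59--76.

\bibitem{cwz}
S.~Cooper, J.~G.~Wan and W.~Zudilin, \emph{Holonomic alchemy and series for $1/\pi$},
arXiv:1512.04608 (2015).

\bibitem{gz}
J.~Guillera and W.~Zudilin, \emph{Ramanujan-type formulae for $1/\pi$: the art of translation},
Ramanujan Math. Soc. Lecture Notes Ser. \textbf{20} (2013), 181--195.

\bibitem{guttmann}
A.~J.~Guttmann, \emph{Lattice Green's functions in all dimensions},
J. Phys. A \textbf{43} (2010), 305205.

\bibitem{hty}
M.~van Hoeij, W.-L.~Tsai and D.~Ye,
\emph{The modularity of Z.-W.~Sun's conjectural formulas for $1/\pi$}, arXiv:2410.19289 (2024).

\bibitem{macmahon}
P.~A.~MacMahon, \emph{The sums of powers of the binomial coefficients},
Quart. J. Math. \textbf{33} (1902), 274--288.

\bibitem{ramanujan}
S.~Ramanujan, \emph{Modular equations and approximations to $\pi$},
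Quart. J. Math. \textbf{45} (1914), 350--372.

\bibitem{rogers}
M.~Rogers, \emph{New ${}_5F_4$ hypergeometric transformations, three-variable Mahler measures,
and formulas for $1/\pi$}, Ramanujan J. \textbf{18} (2009), 327--340.

\bibitem{rs}
M.~Rogers and A.~Straub, \emph{A solution of Sun's \textup{\$520} challenge concerning $520/\pi$},
Int. J. Number Theory \textbf{9} (2013), 1273--1288.

\bibitem{sun}
Z.-W.~Sun, \emph{List of conjectural series for powers of $\pi$ and other constants},
arXiv:1102.5649v47 (2014).

\bibitem{wan}
J.~G.~Wan, \emph{Random walks, elliptic integrals and related constants},
Ph.D. thesis, University of Newcastle, 2013.

\bibitem{wy}
L.~Wang and Y.~Yang, \emph{Ramanujan-type $1/\pi$-series from bimodular forms},
arXiv:2003.02572 (2020).

\bibitem{zudilin}
W.~Zudilin, \emph{A generating function of the squares of Legendre polynomials},
Bull. Aust. Math. Soc. \textbf{89} (2014), 125--131.

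\end{thebibliography}
\end{document}
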